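# QCD Axion Production from Colliding Induced Domain Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy domain walls that shift the $\theta$ parameter by $\Delta$ carry induced walls of the QCD axion. The dark matter abundance from their collapse has been estimated by assuming that their energy turns into semi-relativistic axions. We compute the emission from the field equation instead. A smoothly moving induced wall does not radiate at any order in the derivative expansion, while collisions give a yield proportional to the collision area. For walls that annihilate with a large Lorentz factor $\gamma$, we obtain the spectrum in closed form for the full cosine potential and any $\Delta$. In the minimal case $\Delta=\pi$, the yield grows as $\ln^2\gamma$ and is five times the earlier estimate at $\gamma=10$. If most of the wall area collides in this way, the decay constant needed for dark matter falls from a few times $10^9$ GeV to the astrophysical bound, about $4\times10^8$ GeV. Walls that cross, as in the original model, radiate much less when they are weak or fast, with yields scaling as $\Delta^6$ and $\gamma^{-4}$, respectively.

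## I. Introduction

The QCD axion solves the strong CP problem [1] and is a natural dark matter candidate. If the Peccei–Quinn symmetry is broken before inflation, the misalignment mechanism [2] requires a decay constant near $10^{12}$ GeV. Stellar cooling allows values down to about $4\times10^8$ GeV [3], where another production mechanism is needed.

Lee, Murai, Takahashi and Yin [4] proposed such a mechanism. When the QCD axion mixes with a heavy axion, its potential minimum jumps across each heavy domain wall, and an induced wall forms there. They found that the collapse of these walls explains dark matter for $f_a\gtrsim3\times10^9$ GeV. Induced walls have since been studied in multi-axion networks and in baryogenesis [5].

The abundance in Ref. [4] rests on an emission law taken from ordinary walls [6]: all the wall energy goes into axions of mean energy $\tilde\epsilon_am_a$, with $\tilde\epsilon_a$ set to one. An induced wall, however, is tied to a much heavier object, with which it can exchange energy in either direction.

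Several related problems have been studied. The closest recent work concerns the production of scalars and axions by expanding bubble walls [7]. Other works treat axions whose mass or decay constant changes across a wall [8]. Production in bubble collisions is usually computed from the Fourier transform of the background [9], a method recently re-examined for heavy particles [10]. We use that method for small $\Delta$ and claim no novelty for it. It does not apply at $\Delta=\pi$, where a collision leaves the axion at the top of its potential.

In this paper, we derive the emission law for induced walls and solve the nonlinear collision problem in the fast limit and, for annihilation at $\Delta=\pi$, in the slow limit. To our knowledge these yields, and the abundance that follows from them, are new. All results are analytic, and no simulation is used.

Sec. II gives the model, and Sec. III identifies where axions are emitted. Sec. IV computes the yields, and Sec. V applies them to dark matter. Sec. VI summarizes the results and their limits.

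## II. Model

We use the potential and the hierarchies of Ref. [4]. The heavy wall is much thinner than $m_a^{-1}$, and its tension $\sigma_\phi$ is much larger than that of the induced wall. It therefore acts as a prescribed background. With $F=f_a/N_a$ and $\theta=a/F$,

$$
\mathcal L=F^2\left[\tfrac12(\partial\theta)^2-m_a^2(1-\cos\psi)\right],\qquad \psi=\theta-\alpha(x). \tag{1}
$$

The minimum $\alpha$ is constant in each domain and jumps by $\Delta$ across a wall, with $0<|\Delta|<2\pi$. The minimal model of Ref. [4] has $\Delta=\pi$. At a collapse temperature near 10 MeV, $m_a/H\gtrsim10^{10}$. We set $m_a=1$ until Sec. V and measure tensions in units of $m_aF^2$.

For $\Delta>0$, define

$$
s=\sin(\Delta/4)=\operatorname{sech}z_0,\qquad c=\cos(\Delta/4)=\tanh z_0 .
$$

The static wall consists of two kink tails:

$$
\bar\psi(z)=-4\,\mathrm{sgn}(z)\arctan e^{-|z|-z_0},\qquad \bar\theta'(z)=2\operatorname{sech}(|z|+z_0). \tag{2}
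$$

Its tension is $\sigma=2\int dz\,(1-\cos\bar\psi)=8(1-c)$. At $\Delta=\pi$ this is 2.34, in agreement with Ref. [4]. The same solution is known as a fractional vortex in Josephson junctions [11].

Fluctuations are governed by $\hat L=-\partial_z^2+1-2\operatorname{sech}^2(|z|+z_0)$. For $z>0$, the solution with eigenvalue $1+k^2$ is $f=e^{ikz}[\tanh(z+z_0)-ik]$, so that

$$
f(0)=c-ik,\qquad f'(0)=k^2+s^2+ikc .
$$

The only bound state comes from $f'(0)=0$ and has the known frequency [11]

$$
\omega_0^2=\tfrac12c\left(c+\sqrt{4-3c^2}\right)>0. \tag{3}
$$

Combining the even and odd solutions gives the reflection probability

$$
P_{\rm ref}=\frac{[\mathrm{Re}\,f^*f']^2}{|ff'|^2}\bigg|_{z=0}=\frac{c^2s^4}{c^2s^4+k^2(1+k^2)^2}. \tag{4}
$$

The wall is thus not transparent at finite $\Delta$, contrary to the statement in Ref. [4]. Reflection conserves the axion number, so it does not affect the counting below.

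## III. Emission from induced domain walls

### A. Smooth walls

Suppose that the geometry of a heavy wall varies on a scale $L\gg1$ in its rest frame. Let $n$ be the proper distance from the wall. The field equation is

$$
-\partial_n^2\theta+\sin\psi=\mathcal K\,\partial_n\theta-\Box_\parallel\theta, \tag{5}
$$

where $\mathcal K=O(1/L)$ is the extrinsic curvature of the surfaces of constant $n$, and $\Box_\parallel=O(1/L^2)$ acts along them.

Expand $\theta=\bar\theta(n)+\sum_j\theta^{(j)}$ with $\theta^{(j)}=O(L^{-j})$. At each order, $\hat L\theta^{(j)}$ equals a source built from lower orders. By Eq. (3), $\hat L$ is invertible. By induction, every $\theta^{(j)}$ decays as $e^{-|n|}$ times a polynomial.

The field therefore stays bound to the wall, and there is no radiation at any order in $1/L$. Cosmic expansion and the slow change of $m_a(T)$ only add slowly varying terms to Eq. (5). When a smooth wall loses area, the induced energy remains in the combined wall and is not emitted.

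### B. Intersections

The expansion fails where walls meet. Two worldvolumes with unit normals $n_1,n_2$ intersect on a two-dimensional surface.

If $|n_1\cdot n_2|<1$, the surface is timelike. The junction is then locally static in some frame, and a stable junction is followed adiabatically in the same way.

If $|n_1\cdot n_2|=\cosh\zeta>1$, the surface is spacelike, and we call it a collision surface. A Lorentz transformation maps it locally to $t=z=0$. The walls then approach with velocities $\pm v$, where

$$
v=\tanh(\zeta/2),\qquad \gamma=\cosh(\zeta/2).
$$

The collision lasts much less than $L$, so at leading order it is a planar problem. Distant patches emit independently. The number of axions from collisions is therefore

$$
N=F^2\int_{\mathcal C}dA\;Y(\Delta,\zeta), \tag{6}
$$

where $dA$ is the proper area on the collision surfaces $\mathcal C$. The yield $Y$ is dimensionless and independent of $m_a$. For comparison, the assumption of Ref. [4] assigns $Y=2\sigma/\tilde\epsilon_a$ to the disappearance of two walls.

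Walls can also focus and form caustics [12]. Appendix C treats a weak spherical wall of initial radius $r_0$, which focuses without colliding. Its yield is suppressed by $(m_ar_0)^{-2/3}$ relative to the area law. We omit caustics below, although we have not shown that all of them are subleading.

### C. Weak walls

For $|\Delta|\ll1$, the equation is $(\Box+1)\theta=\alpha$, and

$$
N=F^2\int\frac{d^3k}{(2\pi)^32\omega}\,|\tilde\alpha(\omega,\mathbf k)|^2,\qquad \omega^2=1+\mathbf k^2. \tag{7}
$$

This gives a check on the preceding argument. By Gauss's theorem, $\tilde\alpha$ is a sum of integrals of $e^{ik\cdot x}$ over the worldvolumes. The phase is stationary only if $k$ is normal to the surface. A timelike $k$ cannot be normal to a wall or to a timelike junction, but it can be normal to a collision surface.

Consider a planar collision of walls with velocities $v_j=\tanh\eta_j$. Let $q_j$ be the jump of $\alpha$ across wall $j$ toward increasing $z$, with the sign reversed for incoming walls. Then $\sum_jq_j=0$. Writing $(\omega,k)=(\cosh y,\sinh y)$ and transforming $\partial_z\alpha$ gives

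$$
\tilde\alpha=\sum_j\frac{q_j}{k(\omega-kv_j)}=-\sum_jq_j\tanh(y-\eta_j). \tag{8}
$$

We use $\int dy\,[\tanh y-\tanh(y-\zeta)]^2=4(\zeta\coth\zeta-1)$ to obtain

$$
Y=\int\frac{dy}{4\pi}|\tilde\alpha|^2=-\frac1\pi\sum_{i<j}q_iq_j\,(\zeta_{ij}\coth\zeta_{ij}-1), \tag{9}
$$

with $\zeta_{ij}=\eta_i-\eta_j$. Two annihilating walls give

$$
Y=\frac{\Delta^2}{\pi}(\zeta\coth\zeta-1). \tag{10}
$$

Two walls that cross without changing their velocities give zero, because each outgoing wall cancels an incoming one in Eq. (8).

## IV. Domain wall collisions

The outcome of a collision is set by the heavy field. After a fast collision, that field starts from $\phi_L+\phi_R-\phi_M$, where the labels denote the left, right and middle domains [13,14].

For the cosine potential of Ref. [4], this value is another vacuum, and the walls cross. They are sine-Gordon kinks, so they also survive slower collisions.

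Annihilation occurs for other potentials. Take a real scalar $S$ with an even double-well potential $U$ and vacua $\pm S_0$. Let it give a mass $\propto S$ to a heavy color-triplet fermion. Reversing the sign of $S$ then shifts $\theta$ by $\Delta=\pi$. After a fast collision, $S$ starts from $3S_0$ and obeys [14]

$$
\frac{d^2S}{d\tau^2}+\frac1\tau\frac{dS}{d\tau}+U'(S)=0,\qquad \tau=\sqrt{t^2-z^2}.
$$

Its mechanical energy decreases with $\tau$. If $U(3S_0)<U(0)$, it cannot change sign again, and the walls annihilate.

### A. Fast annihilation

Let $\alpha=\Delta$ for $|z|<-vt$ and $\alpha=0$ elsewhere. For $\gamma\gg1$, the two induced walls overlap only for a time $1/\gamma$. Up to an error bounded in Appendix A, the field at $t\le0$ is

$$
\theta=\bar\theta\big(\gamma(z-vt)\big)-\bar\theta\big(\gamma(z+vt)\big).
$$

For $t>0$ it obeys the ordinary sine-Gordon equation, with initial data

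$$
\theta(0,z)=0,\qquad \partial_t\theta(0,z)=-2\gamma\,\bar\theta'(\gamma z). \tag{11}
$$

This impulse drives the field between the outgoing fronts to $-\Delta$, so the subsequent evolution is nonlinear.

We use the following standard results of the inverse scattering method [15]. The linear problem associated with $\Box\theta+\sin\theta=0$ is $\partial_z\Psi=X\Psi$, where

$$
X=\frac i4\left[(e^y-e^{-y}\cos\theta)\,\tau_3-e^{-y}\sin\theta\,\tau_1+(\partial_t\theta-\partial_z\theta)\,\tau_2\right] \tag{12}
$$

and $\tau_i$ are the Pauli matrices. Let $\mathsf a(y)$ be the diagonal element of its transition matrix. Then $|\mathsf a|$ is conserved, and zeros of $\mathsf a$ in its half-plane of analyticity describe solitons. The action variables of the radiation, which count the outgoing quanta, are

$$
\frac{dY}{dy}=-\frac4\pi\ln|\mathsf a(y)|^2 . \tag{13}
$$

For pure impulse data, Eq. (12) reduces to a Zakharov–Shabat problem, as is known [16]. With $x=\gamma z$, $K=\sinh y/\gamma$ and $q=\operatorname{sech}(|x|+z_0)$, it reads

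$$
\Psi_1'=\tfrac i2K\Psi_1-q\Psi_2,\qquad \Psi_2'=-\tfrac i2K\Psi_2+q\Psi_1 .
$$

The profile (2) makes this solvable. On the half-lines $\pm x>0$, substitution verifies the solutions

$$
\Psi^\pm=\frac{e^{iKx/2}}{\pm1-iK}\begin{pmatrix}\tanh(x\pm z_0)-iK\\-\operatorname{sech}(x\pm z_0)\end{pmatrix}.
$$

They approach $e^{iKx/2}(1,0)^T$ as $x\to\pm\infty$. Their inner product at $x=0$ is

$$
\mathsf a=(\Psi^+)^\dagger\Psi^-=\frac{(c-s+iK)(c+s+iK)}{(1+iK)^2}. \tag{14}
$$

Since $(c\pm s)^2=1\pm\sin(\Delta/2)$, the axion spectrum is

$$
\boxed{\;\frac{dY}{dy}=-\frac4\pi\ln\left[1-\frac{\sin^2(\Delta/2)}{\left(1+\sinh^2y/\gamma^2\right)^2}\right]\;} \tag{15}
$$

To integrate it, note that

$$
\frac{\partial}{\partial A}\int dy\,\ln(\sinh^2y+\cosh^2A)=\int dy\,[\tanh(y+A)-\tanh(y-A)]=4A .
$$

Define $G(x)=\operatorname{arccosh}^2x$, continued to $-\arccos^2x$ for $x<1$. Then

$$
Y=\frac8\pi\Big[2G(\gamma)-G\big(\gamma(c+s)\big)-G\big(\gamma|c-s|\big)\Big], \tag{16}
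$$

with an error of at most $O(\gamma^{-1}\ln\gamma)$.

There are two checks. For small $\Delta$ and large $\gamma$, Eq. (16) gives $\Delta^2(\zeta-1)/\pi$, in agreement with Eq. (10). Next, the radiated energy is

$$
\int dy\,\cosh y\,\frac{dY}{dy}=8\gamma\,\big[2-(c+s)-|c-s|\big].
$$

For $\Delta\le\pi$, this equals the incoming energy $2\gamma\sigma$. For $\Delta>\pi$, it falls short by $16\gamma(s-c)$. In exactly that case, Eq. (14) has a zero in the lower half-plane, where it is analytic. The zero describes two ordinary axion walls, each of tension 8 and Lorentz factor $\gamma(s-c)$, which carry the missing energy.

For fixed $\Delta<\pi$, the yield grows as $-(16/\pi)\ln\cos(\Delta/2)\,\ln\gamma$. The coefficient diverges as $\Delta\to\pi$, because the field then lingers at the hilltop. Setting $c=s=1/\sqrt2$ in Eq. (16) gives

$$
\boxed{\;Y(\pi)=\frac2\pi\left[\ln^2(2\gamma^2)+\pi^2-2\ln^22\right]\;} \tag{17}
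$$

This is 23.5 at $\gamma=10$ and 68 at $\gamma=100$, compared with $2\sigma=4.69$.

### B. Slow annihilation

For slow weak walls, Eq. (10) gives $Y=4\Delta^2v^2/(3\pi)$. Almost all of the induced energy is returned to the heavy walls.

At $\Delta=\pi$, the static two-wall solution passes through a bifurcation as the walls approach. Appendix B shows that

$$
Y(\pi)\simeq\frac{16\ln2}{\pi}\,\frac{4+\pi}{2+\pi}\,v=4.90\,v\qquad(v\to0). \tag{18}
$$

The yield again vanishes in the slow limit, but only linearly.

### C. Crossing

For crossing walls, $\alpha$ is the sum of two steps at all times. Let $\theta_j$ and $\psi_j$ be the single-wall solutions, which depend on $z_j=z\cosh\eta_j-t\sinh\eta_j$. Writing $\theta=\theta_1+\theta_2+w$, we have

$$
\Box w=-\big[\sin(\psi_1+\psi_2+w)-\sin\psi_1-\sin\psi_2\big]. \tag{19}
$$

**Weak walls.** At leading order,

$$
(\Box+1)w=\tfrac12\psi_1\psi_2(\psi_1+\psi_2),\qquad \psi_j=-\tfrac12\Delta_j\,\mathrm{sgn}(z_j)\,e^{-|z_j|}.
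$$

Set $h=\sinh\zeta$ with $\zeta=\eta_1-\eta_2$. Then $dt\,dz=dz_1dz_2/h$ and $\omega t-kz=-p_1z_1-p_2z_2$, where

$$
p_1=\frac{\cosh(y-\eta_2)}h,\qquad p_2=-\frac{\cosh(y-\eta_1)}h .
$$

The Fourier transform of the source factorizes and gives

$$
Y=\frac{\Delta_1^2\Delta_2^2}{16\pi h^2}\int dy\left[\frac{\Delta_1p_2}{(4+p_1^2)(1+p_2^2)}+\frac{\Delta_2p_1}{(4+p_2^2)(1+p_1^2)}\right]^2. \tag{20}
$$

Let $\Delta=\max_j|\Delta_j|$. We use $|p_j|\ge1/h$, the bound $|p|^3/(1+p^2)^2\le3\sqrt3/16$, and $\int dy/|p_j|=\pi h$. The triangle inequality then gives, for every velocity,

$$
Y\le\frac{3\sqrt3}{64}\frac{h^3\Delta^6}{(1+4h^2)^2}\le\frac{27}{8192}\Delta^6 . \tag{21}
$$

The earlier assumption gives $2\sigma=\Delta^2/2$, which is larger by a factor of at least $150/\Delta^4$.

**Fast walls.** For any $\Delta_j$, we can expand in $e^{-\zeta}$, as for ultrarelativistic solitons [17]. In the rest frame of wall 1, wall 2 is a thin pulse with $z_2\simeq\frac12e^\zeta(t+z)$. We integrate the source in Eq. (19) across it. The terms odd in $\psi_2$ drop out, leaving

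$$
(\partial_t^2+\hat L_1)w=e^{-\zeta}\sigma_2\sin\psi_1\;\delta(t+z).
$$

Since $\sin\psi_1=\theta_1''$, the field just behind the pulse is $w=-\frac12e^{-\zeta}\sigma_2\theta_1'$. The induced wall has been displaced from its heavy wall.

The energy deposited in this frame is the flux through $t=-z$. Using $\hat L\bar\theta'=2\sin(\Delta/2)\,\delta(z)$ and $\bar\theta'(0)=2s$, we find

$$
E_1=\frac12\int dz\;w\hat L_1w=e^{-2\zeta}\sigma_2^2s_1^2c_1 .
$$

This includes the energy of the bound mode, which may be radiated later. Each free axion costs at least unit energy. Adding the contribution of wall 2, we obtain at leading order

$$
Y\le e^{-2\zeta}\left(\sigma_2^2s_1^2c_1+\sigma_1^2s_2^2c_2\right). \tag{22}
$$

For $|\Delta_j|=\pi$, this is $Y\lesssim0.24/\gamma^4$. At small $\Delta$, $E_1+E_2$ agrees with the energy obtained from the spectrum in Eq. (20).

## V. Domain wall collapse

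We now restore $m_a$. At the onset of collapse, $t_{\rm dec}$, the wall area per unit volume is $\mathcal A/t_{\rm dec}$, with $\mathcal A=O(1)$ [4,6]. We write the collision area per unit volume, normalized at the same time, as $b\mathcal A/(2t_{\rm dec})$. Thus $b=1$ if each area element collides once without stretching.

Let $\bar Y$ be the area average of the yield. Eq. (6) gives $n_a=b\mathcal A\bar YF^2H_{\rm dec}$. With $m_aF=(75.6\ {\rm MeV})^2$ today [18] and $g_*=g_{*s}=10.75$, the ratio of the axion energy density to the entropy density is

$$
\frac{\rho_a}{s_{\rm rad}}=0.045\ {\rm eV}\times b\mathcal A\bar Y\left(\frac F{10^9\,{\rm GeV}}\right)\left(\frac{12\ {\rm MeV}}{T_{\rm dec}}\right). \tag{23}
$$

The observed value, 0.44 eV, requires

$$
F=\frac{9.8\times10^9\ {\rm GeV}}{b\mathcal A\bar Y}\left(\frac{T_{\rm dec}}{12\ {\rm MeV}}\right). \tag{24}
$$

The assumption of Ref. [4] corresponds to $b\mathcal A\bar Y=4.69$. Its numerical formula has $45/(4\pi^2)$ in place of $45/(2\pi^2)$ in the inverse entropy density. We compare with the corrected value, which is $F=2.1\times10^9$ GeV at 12 MeV rather than the quoted $4\times10^9$ GeV.

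For $\Delta=\pi$, $b\mathcal A=1$ and $T_{\rm dec}=12$ MeV, the results are as follows.

| Emission law | $\bar Y$ | $F$ for dark matter |
|---|---|---|
| Assumption of Ref. [4] | 4.69 | $2.1\times10^9$ GeV |
| Annihilation, $\gamma=10$ | 23.5 | $4.2\times10^8$ GeV |
| Annihilation, $\gamma=100$ | 68 | $1.4\times10^8$ GeV |
| Crossing, $\gamma=10$ | $\lesssim2.4\times10^{-5}$ | negligible contribution |

Annihilating walls thus reach the astrophysical bound at $\gamma\simeq10$ if $b\mathcal A\simeq1$, and at $\gamma\simeq100$ if $b\mathcal A\simeq0.36$. Larger $F$ is obtained by raising $T_{\rm dec}$. The axions have momenta $k\lesssim\gamma m_a$ and become non-relativistic by $T\sim T_{\rm dec}/\gamma$, so they are cold.

A large $\gamma$ requires a bias $\Delta V\gg\sigma_\phi H$ that switches on within a Hubble time, for example at a hidden phase transition. Without friction, $\gamma\sim\Delta V/(\sigma_\phi H)$. For $\sigma_\phi=10^{12}\,{\rm GeV}^3$ and $\Delta V=2\times10^{-9}\,{\rm GeV}^4$, this ratio is about 30 at 12 MeV. The bias is then 3% of the radiation density. The induced tension, about $5\times10^6\,{\rm GeV}^3$, is negligible, and $\gamma H\ll m_a$, as our derivation requires.

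In this regime, $b$ is determined by a single snapshot of the network. The walls follow light rays normal to their initial surface, and all spacelike sections through a point of a thin null pencil have the same area. Consider an element with principal curvatures $\kappa_{1,2}$, counted as positive when focusing. If it travels a comoving distance $\ell$ and collides at scale factor $R_c$, then

$$
b=\left\langle(1-\kappa_1\ell)(1-\kappa_2\ell)\,\frac{R_c^2}{R_{\rm dec}^2}\right\rangle, \tag{25}
$$

where the average is over the initial area.

It follows that $b\ge1$ for walls that nowhere focus, such as flat faces or the boundaries of overlapping true-vacuum balls. A perfectly spherical false-vacuum region has $b=0$. A scaling network has curvatures of both signs, and we have not computed its $b$.

## VI. Summary and discussion

We have replaced the assumed energy conversion of induced walls by an emission law derived from the axion field equation. Smooth motion produces no axions, and collisions produce the number in Eq. (6). For fast annihilation, Eqs. (15) and (16) give the nonlinear spectrum and yield for every $\Delta$, with no free efficiency parameter.

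The abundance depends strongly on the heavy potential, which entered the earlier estimate only through the collapse time. Fast annihilating walls can extend the dark matter range down to the astrophysical bound. The cosine walls of Ref. [4] cross instead, and their yield per collision is parametrically below the earlier estimate when they are weak or fast.

Three limitations remain.

First, we have not solved crossing at $|\Delta|\sim\pi$ and moderate speed, which is the benchmark of Ref. [4] with a constant bias. We therefore neither confirm nor exclude its order of magnitude. The direct emission in that case is now reduced to the $(1+1)$-dimensional problem (19). Such crossings may also leave ordinary axion walls, whose decay would have to be added.

Second, $b$ and $\gamma$ are inputs, and the reach in $F$ is conditional on them. Both are properties of the heavy network alone, so they can be determined without resolving $m_a/H$. Plasma friction [19] may limit $\gamma$, especially near the QCD crossover. We do not claim that the low-$F$ example also explains the pulsar timing signal.

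Third, we follow Ref. [4] in using a cosine QCD potential and in neglecting number-changing processes after emission. The area law and Eq. (9) hold for other shapes of the potential, but the nonlinear coefficients would change.

## Appendix A: Accuracy of the fast annihilation solution

For $t\le0$, the correction $w$ to the superposed walls obeys Eq. (19) and vanishes in the past. We use

$$
|\sin(\psi_1+\psi_2)-\sin\psi_1-\sin\psi_2|\le|\psi_1\psi_2|,\qquad |\psi_j|\le4e^{-|z_j|},
$$

together with $|z_1|+|z_2|\ge\gamma v(|t|+|z|)$. These give

$$
|\Box w|\le|w|+16\,e^{-\gamma v(|t|+|z|)} .
$$

The retarded Green function of $\Box$ is non-negative. Hence $|w|$ is bounded by the convolution of the last term with the retarded Green function of $\Box-1$, which is $\frac12I_0(\tau)\le\frac12e^{t-t'}$.

In the past light cone of a point with $t\le0$, we have $|t'|+|z'|\ge|t|+|z|$. For $\gamma v\ge4$, it follows that

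$$
|w|\le C\gamma^{-2}e^{-\gamma v(|t|+|z|)/2},
$$

with $C$ independent of $\gamma$. Integrating $\Box w$ along null lines gives $|\partial w|\le C'\gamma^{-1}e^{-\gamma v|z|/2}$ at $t=0$. Therefore $\int dz\,(|w|+|\partial w|)=O(\gamma^{-2})$. Setting $v=1$ in Eq. (11) introduces an error of the same order.

The matrix $X$ is anti-Hermitian, so a perturbation changes the transition matrix by at most $\int dz\,\|\delta X\|$. Thus $\delta\mathsf a=O(\gamma^{-2})$ uniformly for $y\ge0$, and the case $y<0$ follows by parity.

For fixed $\Delta\ne\pi$, $|\mathsf a|$ is bounded away from zero, and the error in $dY/dy$ is $O(\gamma^{-2})$. For $\Delta=\pi$, we have $|\mathsf a|\simeq\sqrt2|k|/\gamma$ when $|k|\ll\gamma$. The error is then $O(1/(\gamma|k|))$ outside the window $|k|\lesssim1/\gamma$. Inside it, $\mathsf a$ is approximately linear in $k$, and the integrable logarithm contributes $O(\gamma^{-1}\ln\gamma)$.

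Finally, quanta with $|k|>\gamma^2$ contribute $O(1/\gamma)$, because the total energy is $O(\gamma)$. This gives the error stated below Eq. (16).

## Appendix B: Slow annihilation at $\Delta=\pi$

Place the walls at $z=\pm d$. A static solution obeys $\theta''=-\sin\theta$ inside and $\theta''=\sin\theta$ outside. With $\xi=\sin(\theta(0)/2)$, matching the first integrals gives $\sin^2(\theta(d)/2)=\xi^2/2$, and hence

$$
d=\int_{\pi/4}^{\pi/2}\frac{d\varphi}{\sqrt{1-\xi^2\sin^2\varphi}} . \tag{B1}
$$

This increases strictly with $\xi$. The branch connected to two separated walls therefore has no zero mode until it merges with $\theta=0$ at $d_c=\pi/4$, a threshold known for Josephson junctions [20].

At $d_c$, the zero mode is $u=\cos z$ inside and $u=e^{-(|z|-d_c)}/\sqrt2$ outside. Projecting onto $\theta=Q(t)u(z)$ gives

$$
M\ddot Q=2(d-d_c)Q-gQ^3,
$$

where

$$
M=\int u^2dz=1+\frac\pi4,\qquad g=\frac16\left(\int_{\rm in}-\int_{\rm out}\right)u^4dz=\frac{2+\pi}{32}.
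$$

The other modes have a gap and decouple as $v\to0$.

Set $d-d_c=vt_0x$ and $Q=Q_0W$, with $t_0^3=M/(2v)$ and $gQ_0^2=2M/t_0^2$. The equation becomes $W''=xW-2W^3$, the second Painlevé equation. The unit of action is $MQ_0^2/t_0=4Mv/g$.

Let $I_-$ be the action of the oscillation about zero as $x\to-\infty$. Let $I_+$ be the action about $\pm\sqrt{x/2}$ as $x\to+\infty$. The connection formula of Its and Kapaev [21] states that

$$
I_+=\frac1{2\pi}\ln\frac{1+|p|^2}{2|\mathrm{Im}\,p|},\qquad |p|^2=e^{2\pi I_-}-1,
$$

where the phase of the complex number $p$ is fixed by the oscillation phase.

Here $x$ decreases with time, and the incoming walls are unexcited, so $I_+=0$. This forces $p=\pm i$ and $I_-=\ln2/(2\pi)$.

The oscillation subsequently has small amplitude, and its frequency rises slowly to one. Its action is conserved at leading order and becomes the axion number. Thus $Y=(4Mv/g)I_-$, which is Eq. (18).

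## Appendix C: Spherical collapse

Consider a weak wall that starts at rest with radius $r_0\gg1$ and disappears at the origin at $t=0$. In flat space without a bias, it obeys $\dot r^2=1-r^4/r_0^4$. Near the end, $t\simeq-r-r^5/(10r_0^4)$.

The source is

$$
\tilde\alpha=\frac{4\pi\Delta}{k^3}\int dt\,e^{i\omega t}(\sin kr-kr\cos kr).
$$

For $k\gg1$, we keep the slowly oscillating term, whose phase is $-r/(2k)-kr^5/(10r_0^4)$. Setting $r=2kx$ gives

$$
\tilde\alpha\simeq-8\pi\Delta\,J(\mu),\qquad J(\mu)=\int_0^\infty dx\,x\,e^{-i(x+\mu x^5)},\qquad \mu=\frac{16k^6}{5r_0^4}.
$$

Inserting this into Eq. (7) and restoring $m_a$, we obtain

$$
N\simeq C_s\,\Delta^2F^2r_0^2\,(m_ar_0)^{-2/3},\qquad C_s=\frac83\left(\frac5{16}\right)^{1/3}\int_0^\infty\frac{d\mu}{\mu^{2/3}}\,|J(\mu)|^2 .
$$

Rotating the contour by $e^{-i\pi/10}$ shows that $J$ is bounded and is $O(\mu^{-2/5})$ at large $\mu$. Hence $C_s$ is finite. The typical axion has energy $m_a(m_ar_0)^{2/3}$, so the effective $\tilde\epsilon_a$ is far above one.
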